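# The Exact Information Rate of Multicarrier Transmission with Transceiver Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information rate of orthogonal frequency-division multiplexing (OFDM) with an arbitrary finite constellation is determined, in the limit of many subcarriers, for a general class of nonlinear transceivers with memory. The subcarriers carry known random phases, and the transceiver has no preferred carrier phase. The class includes cascades of power amplifiers, multipath channels, and oversampled quantizers driven by a free-running oscillator. The rate is given by a variational formula that involves only the scalar Gaussian channel with the given constellation and the distorted channel with Gaussian codebooks. The formula holds for the actual Fourier matrix and at every signal-to-noise ratio (SNR), with no assumption on fixed points. For memoryless distortion it becomes a single-letter expression. It also shows that square QAM stays within 2.51 bits per subcarrier of a Gaussian-codebook cut-set bound, whatever the distortion and the sampling rate.

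## I. Introduction

Most wideband systems place a finite constellation on each subcarrier of an OFDM signal. The waveform then passes through an amplifier, a multipath channel and an analog-to-digital converter. The input is a product distribution in frequency, while the distortion acts locally in time, so the mutual information decomposes in neither domain.

Zhang [1] analyzed transceiver distortion through the generalized mutual information (GMI) of Gaussian codebooks under nearest-neighbor decoding, and covered clipping, quantization and super-Nyquist sampling. One motivation there was that a Gaussian codebook approximates an OFDM signal. Multicarrier transmission itself and multipath channels were left for later work. This leaves a basic question: what rate does a distorted OFDM signal actually carry, and how is it related to the rates of Gaussian codebooks?

Several lines of work bear on this question. Ochiai and Imai [2] treated clipping distortion as Gaussian noise. Later studies showed that a receiver can gain by exploiting the distortion [3], [4]. Rate bounds for quantized transceivers with random unitary transforms appear in [5]. For Haar-distributed transforms and memoryless distortion, Kabashima [6] predicted an exact formula by the replica method, and Reeves [7] recast such predictions in terms of Gaussian side information. Formulas of this kind are proved for i.i.d. matrices [8], [9], and for rotationally invariant linear channels at high temperature [10]. The nonlinear rotationally invariant formula is still listed as a conjecture in [11]. For Fourier-type matrices, universality is known for convex estimators and first-order algorithms [12], [13], but this does not determine the mutual information. We know of no earlier exact formula for finite-constellation OFDM under general distortion with memory.

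Our central result is the formula
$$R=\inf_{u(\cdot)}\Big\{\mathcal G(u)+\int_0^1 d(u(\nu))\,d\nu\Big\}.$$
Here $\mathcal G(u)$ is the rate of a Gaussian codebook that spends a fraction $u(\nu)$ of the power at frequency $\nu$ on data and the rest on a known Gaussian pilot. The function $d$ depends only on the constellation. Gaussian codebooks therefore determine the OFDM rate exactly, provided that pilots are allowed.

The main step is to prove that each subcarrier sees a scalar Gaussian channel of deterministic SNR, even under optimal processing. Existing proofs of such statements rely on the randomness of the matrix. We use phase symmetry instead, through a Poisson bracket on functions of the observation. We borrow the use of weak side information from [14], and the use of a penalized extremum to gain regularity from [15].

Section II gives the model and the general formula. Section III treats memoryless distortion. Section IV treats quantization with super-Nyquist sampling, and Section V concludes. The proof of the general formula is in the Supplementary Material.

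## II. General Framework for Multicarrier Channels

Logarithms are natural. Let $A$ be a nonconstant complex random variable with finitely many values and $\mathbf E|A|^2=1$. Subcarrier $k\in\{0,\dots,n-1\}$ carries $X_k=e^{i\theta_k}A_k$. The $A_k$ are i.i.d. copies of $A$. The phases $\theta_k$ are independent, uniform and known to the decoder. The transmitted samples are
$$s_j=\frac1{\sqrt n}\sum_k S(k/n)X_ke^{2\pi ijk/n},\qquad j\in\mathbb Z_n,$$
where the shaping function $S$ is Riemann integrable and not almost everywhere zero. The decoder observes
$$w_j=f(s_{j-b},\dots,s_{j+b};\,z_{j-b},\dots,z_{j+b})+N_j. \tag{1}$$
The $z_j$ and $N_j$ are independent standard Gaussian vectors of fixed dimensions. A component $z_j^\circ$ of $z_j$ may be known to the decoder. The map $f$ is continuous almost everywhere and grows at most linearly. If $f$ takes finitely many values, $N_j$ may be omitted.

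We assume that $f$ is *phase-equivariant*. This means that the group of phases acts orthogonally, possibly trivially, on the spaces of $z_j$ and $w_j$, preserves the known component, and satisfies
$$f(e^{i\phi}s;\,e^{i\phi}\!\cdot z)=e^{i\phi}\!\cdot f(s;z).$$
Envelope clipping, AM/AM and AM/PM conversion, finite filters, circular noise and their cascades all have this property.

We study $I_n=I(A^n;w\mid\theta,z^\circ)$, the rate achieved by coding over many OFDM symbols with optimal decoding.

Two quantities enter the answer. First, for $u\in[0,1]^n$, let
$$X_k=\sqrt{1-u_k}\,X_k^{\rm p}+\sqrt{u_k}\,X_k^{\rm d},\qquad G_n(u)=I(X^{\rm d};w\mid X^{\rm p},z^\circ),$$
where pilots $X^{\rm p}_k$ and data $X^{\rm d}_k$ are independent $\mathcal{CN}(0,1)$. Second, let $I_A(\gamma)$ be the mutual information between $A$ and $\sqrt\gamma A+\mathcal{CN}(0,1)$, and put
$$d(u)=\sup_{\gamma\ge0}\{I_A(\gamma)-\log(1+u\gamma)\}. \tag{2}$$
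The function $d$ is convex and continuous, and decreases from $d(0)=H(A)$ to $d(1)=0$. Conversely,
$$I_A(\gamma)=\min_{0\le u\le1}\{\log(1+u\gamma)+d(u)\}. \tag{3}$$
Indeed, $m=I_A'$ is the minimum mean-square error (MMSE) and satisfies $-m'\ge m^2$ [16], [17]. Hence $1/m(\gamma)-\gamma$ is nondecreasing and at least one. If $1/u$ equals this value, then $\gamma$ attains the supremum in (2).

**Proposition 1.** *As $n\to\infty$,*
$$I_n=\min_{u\in[0,1]^n}\Big\{G_n(u)+\sum_kd(u_k)\Big\}+o(n). \tag{4}$$
*For continuous $u:[0,1]\to[0,1]$, the limit $\mathcal G(u)=\lim n^{-1}G_n\big((u(k/n))_k\big)$ exists. It extends by mean-square continuity to measurable $u$, and*
$$R:=\lim_{n\to\infty}\frac{I_n}{n}=\inf_u\Big\{\mathcal G(u)+\int_0^1d(u(\nu))\,d\nu\Big\}. \tag{5}$$

As a check, a linear channel with SNR profile $\gamma(\nu)$ has $\mathcal G(u)=\int\log(1+u\gamma)$. Then (3) and (5) give the classical value $\int I_A(\gamma(\nu))\,d\nu$.

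## III. Channels with Memoryless Distortion

Let $b=0$ and $S\equiv1$, so that $G_1(u)$ is a single-sample quantity.

**Proposition 2.** *For memoryless distortion,*
$$R=\min_{0\le u\le1}\ \sup_{\gamma\ge0}\ \{G_1(u)+I_A(\gamma)-\log(1+u\gamma)\}. \tag{6}$$

*Proof.* By continuity take $u_k>0$, and write $u_k=1/(1+\tau_k)$. Knowing the pilot is equivalent to observing $\sqrt{\tau_k}X_k+\mathcal{CN}(0,1)$. By [16], the total information
$$\mathcal I_n(\tau)=G_n(u)+\sum_k\log(1+\tau_k)$$
satisfies
$$\partial\mathcal I_n/\partial\tau_k=\mathrm{mmse}_k(\tau), \tag{7}$$
where $\mathrm{mmse}_k$, the MMSE of $X_k$, decreases in every coordinate of $\tau$.

For constant $\tau\equiv y$ the model is i.i.d. in time, so $\mathrm{mmse}_k=\mathcal I_1'(y)$ for all $k$. Integrating (7) along the path $(\min\{\tau_k,y\})_k$ gives $G_n(u)\ge\sum_kG_1(u_k)$, with equality for constant $u$. Now apply (4). ∎

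Formula (6) has the replica-symmetric form predicted for Haar matrices in [6], [7]. It holds here for the Fourier matrix, however many local minima there are.

*Example: the effective SNR.* For a complex scalar output, let $\Delta=|\mathbf Ew\bar s|^2/\mathbf E|w|^2$ and $\mathrm{SNR}_e=\Delta/(1-\Delta)$, as in [1]. Linear estimation of $s$ from $w$ and the pilot gives $G_1(u)\ge\log(1+u\,\mathrm{SNR}_e)$. Hence $R\ge I_A(\mathrm{SNR}_e)$. The customary Gaussian-noise approximation amounts to substituting this bound in (6).

*Example: envelope clipping.* Fix any positive clipping level and let the SNR grow. Then $\mathrm{SNR}_e$ stays bounded, so $I_A(\mathrm{SNR}_e)$ saturates below $H(A)$. In contrast, $G_1$ is increasing in $u$ and diverges at every $u>0$. So (6) gives $R\to H(A)$.

## IV. Output Quantization with Super-Nyquist Sampling

Sampling at $L$ times the Nyquist rate corresponds to $S=\sqrt L\,1_{[0,1/L)}$, and the rate per active subcarrier is then $LR$. Let $y_j$ be the signal after an amplifier, a multipath channel, noise and a receive filter, all of finite memory. Let
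$$w_j=Q(e^{-i\phi_j}y_j),\qquad \phi_j=\arg\sum_{|r|\le b}z^\circ_{j+r}.$$
Here $Q$ is any in-phase/quadrature quantizer, such as a pair of hard limiters. The phase $\phi_j$ models a free-running oscillator known to the decoder, and it drifts arbitrarily slowly when $b$ is large. This receiver is phase-equivariant, so (5) gives its exact rate.

For square QAM, the formula yields a bound that is uniform over all transceivers (1). Define
$$C_M=\inf_{E\subseteq[0,1]}\{\mathcal G(1_E)+(1-|E|)\log M\}.$$

**Proposition 3.** *For equiprobable square $M$-QAM,*
$$C_M-|\{S\ne0\}|\log\frac{2\pi e}3\ \le\ R\ \le\ C_M.$$

*Proof.* Taking $u=1_E$ in (5) gives the upper bound. The Ozarow–Wyner bound [18] gives $I_A(\gamma)\ge\log\frac{M\gamma}{M+\gamma}-\log\frac{\pi e}6$. Choosing $\gamma=\sqrt{M/u}$ in (2), we get
$$d(u)\ge-2\log(\sqrt u+M^{-1/2})-\log\tfrac{\pi e}6\ge\min\{\log\tfrac1u,\log M\}-\log\tfrac{2\pi e}3 .$$
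We may set $u=1$ where $S=0$. With $E=\{u>1/M\}$, monotonicity and the chain rule give $\mathcal G(u)\ge\mathcal G(u1_E)\ge\mathcal G(1_E)-\int_E\log(1/u)$. Adding the two estimates proves the lower bound. ∎

The gap is at most 2.51 bits per active subcarrier, for every SNR, quantizer and oversampling factor.

## V. Conclusions

The rate of distorted OFDM separates into a term that depends only on the constellation and a term that depends only on Gaussian codebooks. This makes the Gaussian model of [1] exact, including for multipath and super-Nyquist sampling.

The proof needs both phase assumptions. It does not cover unscrambled subcarriers, or a quantizer whose axes are locked to the transmit carrier. With memory, $\mathcal G$ remains the information rate of a stationary Gaussian input and in general has no closed form.

## Supplementary Material

For a function $F$ of a standard Gaussian vector we use the following inequalities [20]:
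$$\operatorname{Var}F\le\mathbf E|\nabla F|^2,\qquad \mathbf E|F-\mathbf EF|\le C\,\mathbf E|\nabla F|,\qquad \operatorname{Ent}F^2\le2\,\mathbf E|\nabla F|^2.$$
Constants never depend on $n$.

### A. Regularization of the Model

**Lemma 1** (cf. [19]). *If $N$ is standard Gaussian in $\mathbb R^p$ and independent of $(V,V',T)$, then*
$$|h(V+N\mid T)-h(V'+N\mid T)|\le\sqrt p\,\|V-V'\|_2.$$

*Proof.* Along $V_a=V+a(V'-V)$, the entropy has derivative $\mathbf E\langle V'-V,\mathbf E[N\mid V_a+N,T]\rangle$. ∎

The lemma also lets us replace a known Gaussian variable by a high-SNR observation of it. For this, compare $V$ with the signal computed from a conditionally independent copy of that variable.

Call a function *regular* if it is bounded and its Fourier transform has compact support. Derivatives and products of regular functions are regular.

We may assume that $N_j$ is present and that $f$ is regular. A noiseless finite-valued $f$ can be replaced by a large multiple of $f$ plus noise, by Fano's inequality. Each window of $s$ converges to a nondegenerate Gaussian vector by the central limit theorem. Approximate $f$ in mean square under that law by a compactly supported continuous function. Then average over phases and convolve with a radial bandlimited kernel. This preserves equivariance, and Lemma 1 controls the error uniformly in $u$.

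The term $h(w\mid X,z^\circ)$ is the same, up to $o(n)$, for constellation and Gaussian inputs. To see this, set $f=0$ on windows that cross a multiple of $B$, at cost $O(nB^{-1/2})$. Each block then contributes a bounded continuous function of $B$ samples, and the central limit theorem applies. So (4) reduces to comparing $h(w\mid\theta,z^\circ)$ with $h(w\mid X^{\rm p},z^\circ)$.

We now put both inputs in one form. Call a subcarrier a *site*, identify $\mathbb C$ with $\mathbb R^2$, and write
$$X_l=\chi_l(\omega_l)+\sigma_lt_l,\qquad \xi_l=(\chi_l(\omega_l),\omega_l).$$
Here $\sigma_l>0$, and $\omega_l=(\zeta_l,\alpha_l)\in\mathbb R^2\times\mathbb R$ and $t_l\in\mathbb R^2$ are standard Gaussian. Phases rotate $\zeta_l$ and $t_l$. The map $\chi_l$ is equivariant, and is the sum of a linear map and a regular map. There are two kinds of *type*.

- The *pilot type* $u$ has $\chi=\sqrt{(1-u)/2}\,\zeta$ and $\sigma=\sqrt{u/2}$. We round $u$ to a fine finite grid of positive values.
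- The *constellation type* has a small $\sigma$, and $\chi=\zeta/\sqrt2+\chi_0$. Here $\chi_0$ is a regular approximation of $A(\alpha)\zeta/|\zeta|-\zeta/\sqrt2$, where $A(\alpha)$ has the law of $A$. We rescale slightly so that $\mathbf E|X|^2=1$.

For every type, $X$ is circular with unit power. Its density lies between multiples of Gaussian densities of powers $3/4$ and $4/3$. So the density ratio of any two types is square integrable under the law in its denominator.

Let
$$\Phi=\big((f_j)_j,\ (K_0z_j)_j,\ (\kappa X_l)_l\ ;\ (K\xi_l)_l\big),\qquad Y_\delta=\Phi+W_{1/\delta},$$
where $f_j$ is the signal in (1) and $W$ is a Brownian motion. The gain matrices $K_0$ and $K$ are large on $z^\circ_j$ and $\zeta_l$, and equal a small $\kappa\in(0,1)$ elsewhere. The map $\Phi$ is uniformly Lipschitz. The model is invariant under phase rotation, and under time shifts, which rotate site $l$ through multiples of $2\pi l/n$.

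The last block of $Y_\delta$ is the *side information*. Let $\mathcal J(\delta)$ be the information that the other blocks carry about $(\omega,t,z)$, given the side information. Let $\iota(\gamma,\delta)$ be the information between $X_l$ and $\sqrt\gamma X_l+\mathcal{CN}(0,1)$, given the side information of site $l$.

Let $Q_x$ be the law, given $X_k=x$, of $Y_\delta$ without the side information of site $k$. For $\delta\le2$, data processing from a Gaussian shift gives
$$D_\alpha(Q_x\|Q_{x'})\le\alpha\gamma_{\max}|x-x'|^2\qquad(\alpha=1,2), \tag{8}$$
where $D_\alpha$ is Rényi divergence and $\gamma_{\max}$ depends only on $f$ and $S$.

Fix $\varepsilon>0$. By Lemma 1, we can choose the finitely many types, and then the gains, so that the following hold.

**(a)** For $\gamma\le\gamma_{\max}$ and $\delta\in[\frac12,2]$, the value $\iota$ is within $\varepsilon$ of $I_A(\gamma)$ for the constellation type, and of $\log(1+u\gamma)$ for the pilot type $u$.

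**(b)** Up to one common additive constant, $\mathcal J(1)$ is within $\varepsilon n$ of $h(w\mid\theta,z^\circ)$ if all sites have the constellation type, and of $h(w\mid X^{\rm p},z^\circ)$ if all have pilot types.

A *configuration* assigns a type to each site. All estimates below are uniform in the configuration.

*Fresh estimates.* For $r<r'$, the vector $(r'Y_{r'}-rY_r)/(r'-r)$ equals $\Phi$ plus white noise that is independent of $\Phi$ and of the observations up to level $r$. After adding independent noise, it yields $s$, $z$ and $\omega$ in white noise of a fixed variance.

Every regular function is the convolution of a bounded function with this noise density, as one sees by dividing Fourier transforms. So regular functions of a window, or of $\omega_l$, have bounded, conditionally unbiased estimates. Their errors are independent unless the windows overlap. Disjoint intervals $(r,r')$ give independent errors.

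### B. Derivation of the Gaussian Channel Seen by One Subcarrier

Take any sequence of configurations and indices $k=k_n$. Temporarily give site $k$ the law $\chi_k=0$, $\sigma_k=1/\sqrt2$, so that $X_k\sim\mathcal{CN}(0,1)$. By monotonicity, along a subsequence $\mathrm{mmse}(X_k\mid Y_\delta)$ converges for every $\delta$. Write its limit as $1/(1+\gamma(\delta))$.

**Lemma 2.** *At each continuity point of $\gamma$, the conditional law of $X_k-\mathbf E[X_k\mid Y_\delta]$ given $Y_\delta$ converges weakly, in probability, to $\mathcal{CN}(0,1/(1+\gamma(\delta)))$.*

**Step 1: the limit space.** We work on the Loeb ultraproduct [21] along an arbitrary free ultrafilter. Tight sequences have limits on this space. A sequence of σ-fields has a limit σ-field, whose bounded variables are the limits of bounded measurable sequences. Conditional expectations commute with limits of uniformly integrable sequences.

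A site is now a sequence $l=(l_n)$ modulo the ultrafilter. Distinct sites have independent variables $(\omega_l,t_l)$. Let $\mathcal Y_r$ be the limit of $\sigma(Y_{r'}:r'\le r)$, and put
$$\mathcal Y=\bigvee_{r<\delta}\mathcal Y_r,\qquad \mathcal X=\sigma(\omega_l:\text{all sites }l).$$
Each $\mathcal X$-measurable variable involves only countably many sites. Write $P$ and $\operatorname{Cov}$ for conditioning on $\mathcal Y$, and $P^+$ and $\operatorname{Cov}^+$ for conditioning on $\mathcal Y\vee\mathcal X$. These are left-continuous in $\delta$.

**Step 2: smooth observables.** Call a sequence *covariant* if it transforms by a character of the time shifts and by a fixed character of the phases. Call $g(Y_r)$ *smooth* if $g$, $|\nabla g|$ and $\|\nabla^2g\|_{\rm HS}$ are uniformly bounded.

If $F$ is a bounded function of the observations up to level $r<r'$, then $g=\mathbf E[F\mid Y_{r'}]$ is a Gaussian convolution. By Bessel's inequality it is smooth, and
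$$|\nabla g|^2\le\frac{\operatorname{Var}(F\mid Y_{r'})}{1/r-1/r'}. \tag{9}$$

Let $\mathcal A$ be the complex algebra generated by smooth covariant sequences $g(Y_r)$ with $r<\delta$. Inner products are extended bilinearly.

The conditional law of the site variables given $\mathcal Y$ is $\sigma(\mathcal A)$-measurable. Indeed, bounded continuous covariant functions $\psi$ of finitely many sites span a dense subspace. For such $\psi$, the elements $\mathbf E[\mathbf E[\psi\mid Y_r]\mid Y_{r'}]$ of $\mathcal A$ tend to $P\psi$ as $r<r'$ increase to $\delta$.

**Step 3: the bracket.** Regard $g\in\mathcal A$ as a function of the standard Gaussian vector $\mathbf x$ formed by $(\omega,t,z)$ and finitely many normalized increments of $W$. Its gradient and the Hilbert–Schmidt norm of its Hessian remain bounded. This is because $\Phi$ is composed of bounded linear maps and local maps with bounded derivatives.

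Let $J$ be the antisymmetric generator of phase rotation, and let $\mathcal Lg=\langle J\mathbf x,\nabla g\rangle$. By covariance, $\mathcal Lg\in\mathcal A$.

Let $\partial_lg$ be the gradient in $t_l$. Let $\tilde\partial_lg$ be the gradient under a common shift, at all levels, of the side information of site $l$. Put $D_lg=(\partial_lg,\tilde\partial_lg)$. Then $\sum_l|D_lg|^2\le C|\nabla g|^2$, and
$$\nabla_{\omega_l}g=\sigma_l^{-1}(\nabla\chi_l)^{T}\partial_lg+(\nabla\xi_l)^{T}K\tilde\partial_lg .$$
Equivariance gives $\langle J\omega_l,\nabla_{\omega_l}g\rangle=\langle D_lg,\eta_l\rangle$, where $\eta_l=(\sigma_l^{-1}J\chi_l,KJ\xi_l)$ is a linear function of $\xi_l$.

For a finite set $\Lambda$ of sites, let $\{F,g\}_\Lambda$ be $\langle J\nabla F,\nabla g\rangle$ with the coordinates $\omega_\Lambda$ omitted. Gaussian integration by parts gives
$$\mathbf E\{F,g\}_\Lambda=\mathbf E\Big[F\Big(\mathcal Lg-\sum_{l\in\Lambda}\langle D_lg,\eta_l\rangle\Big)\Big]. \tag{10}$$
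The multiplier of $F$ is the Gaussian divergence of a field with bounded norm and bounded Hilbert–Schmidt derivative. It is therefore bounded in $L^2$, uniformly in $\Lambda$.

On the limit space, let $\{F,g\}$ be the $L^1$ limit of $\{F,g\}_\Lambda$ as $\Lambda$ increases. It exists because $\sum_l\|D_lg\|_2^2<\infty$. It is antisymmetric and obeys the product rule.

**Step 4: $D_lg$ and $\{g,g'\}$ are $\mathcal Y$-measurable for $g,g'\in\mathcal A$.** It suffices to treat generators.

Suppose a vector $v(\mathbf x)$ has bounded norm, bounded $\mathbf E\|\nabla v\|_{\rm HS}^2$, and $\max_i\mathbf E|v_i|^2\le\epsilon<a^2$. Summing the log-Sobolev inequality over $i$ gives
$$\Pr\big(\max_i|v_i|>a\big)\le\frac{C}{a^2\log(a^2/\epsilon)}. \tag{11}$$

Let $q=(q_j)$ be the gradient of $g$ in the block $(f_j)$ of the observation. Time-shift covariance gives $\mathbf E|q_j|^2\le C/n$. So $\max_j|q_j|\to0$ in probability, and likewise for $g'$.

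Let $\Lambda=\{l:\mathbf E|D_lg|^2>\epsilon\}$, which has bounded size. The bracket $\{g,g'\}_\Lambda$ has three parts:

- a Brownian part, which is observable;
- the $z$- and $t$-parts;
- the sum $\sum_{l\notin\Lambda}\langle\rho_l(\omega_l)D_lg,D_lg'\rangle$, where the matrices $\rho_l$ are regular.

Replace each $\rho_l$ by a fresh estimate. The mean-square error is at most $C\,\mathbf E\max_{l\notin\Lambda}|D_lg|^2$, which tends to zero with $\epsilon$ by (11).

The hidden variables now enter only through $(\nabla f)^Tq$ and $(\nabla f)^Tq'$, and the expression is affine in each. Replace the banded matrix $\nabla f$ by an independent fresh estimate in each factor in turn. The mean-square errors are at most $C\,\mathbf E\max_j|q_j|^2$ and $C\,\mathbf E\max_j|q'_j|^2$, which vanish.

All three estimates can be taken below level $\delta$. Letting $\epsilon\to0$ proves the claim for the bracket. A single replacement of $\nabla f$ proves it for $D_lg$.

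From now on, we replace these variables by their conditional expectations given $\sigma(\mathcal A)$. By Step 2, this changes no expectation against a function of $\mathcal A$ and the site variables.

**Step 5: differentiating conditional means.** Let $\mathcal A^+$ consist of finite combinations of elements of $\mathcal A$ whose coefficients are bounded Lipschitz functions of finitely many $\omega_l$. Extend $\nabla$, $D_l$ and the bracket to $\mathcal A^+$, treating the coefficients as constants. Both $D$ and the bracket are continuous for the seminorm $\|g\|_\nabla^2=\lim\mathbf E|\nabla g|^2$.

Let $\psi$ be a linear function, or a complex exponential $e^{i\langle\lambda,\cdot\rangle}$, of finitely many $t_l$. Let $p$ be $P\psi$ or $P^+\psi$. The function $\delta\mapsto\|p\|_2^2$ is monotone, so it has a finite derivative at almost every $\delta$. Fix such a $\delta$.

Approximate the conditional mean at level $\delta-2\epsilon$ by an element of the algebra of that level. Smooth its observable factors to level $\delta-\epsilon$. The result is within $O(\sqrt\epsilon)$ of $p$.

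Its $\nabla$-seminorm is bounded. To see this, apply (9) conditionally on finitely many $\omega_l$. The variance in (9) has mean $O(\epsilon)$, by comparison with the conditional mean of $\psi$ at level $\delta-\epsilon$.

By Mazur's lemma, convex combinations of these approximants give a $\nabla$-Cauchy sequence $p_j\to p$, in $\mathcal A$ or $\mathcal A^+$ respectively. We use it to define $D_lp$ and brackets with $p$.

Take $F=g'(\psi-p_j)$, with $g'$ in the same algebra. Integrate by parts in $t_l$, and along the shift of $W$ that is linear on $[0,1/\delta]$ and constant afterwards. Terms in which the derivative falls on $g'$ vanish as $j\to\infty$, by Step 4. We obtain
$$\partial_lp=P\nabla_l\psi-\operatorname{Cov}(\psi,t_l),\qquad\tilde\partial_lp=\delta K\operatorname{Cov}(\psi,\xi_l). \tag{12}$$
In particular, $c_l=\operatorname{Cov}(\psi,\eta_l)$ satisfies $\sum_l\|c_l\|_2^2<\infty$.

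Now put the same $F$ in (10). Replacing $p_j$ by $p$ on the right costs $O(\|p-p_j\|_2)$, uniformly in $\Lambda$. On the left, $\mathbf E[(\psi-p)\{g',g\}]=0$ by Step 4. Letting $\Lambda$ increase and then $j\to\infty$ gives
$$\{p,g\}=\sum_l\langle JP\nabla_l\psi,\partial_lg\rangle+\sum_l\langle D_lg,c_l\rangle. \tag{13}$$
Equations (12) and (13) also hold with $P^+$ and $\operatorname{Cov}^+$, and then $c_l=0$. In both cases, (13) extends by linearity and continuity to $g\in\mathcal A^+$ and to the conditional means just constructed.

**Step 6: the $P^+$-posterior is Gaussian.** Let $\mathbf t$ collect finitely many $t_l$. Put $V=\operatorname{Cov}^+(\mathbf t)$, $a=P^+\nabla\psi(\mathbf t)$ and $c=\operatorname{Cov}^+(\psi,\mathbf t)$. For $p=P^+\psi$ and $p'=P^+\langle e,\mathbf t\rangle$, equations (12) and (13) give
$$\{p,p'\}=\langle Ja,(I-V)e\rangle,\qquad\{p',p\}=\langle Je,a-c\rangle.$$
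Antisymmetry yields $Jc=VJa$. Taking $\psi$ linear shows that $JV=VJ$. Since $J$ is invertible on $\mathbf t$, we get $c=Va$.

For $\psi=e^{i\langle\lambda,\mathbf t\rangle}$ with rational $\lambda$, this is Stein's equation for the conditional characteristic function. So $\mathbf t$ is conditionally Gaussian for almost every $\delta$. By left-continuity it is so for every $\delta$.

**Step 7: $V$ is deterministic.** For $r<\delta$ we have $V_\delta\preceq V_r$ almost surely. Indeed, every square-exponential moment that is finite at level $r$ stays finite under further conditioning.

Hence $Z_\delta=\tanh\langle e,V_\delta e\rangle$ is pathwise monotone. So at almost every $\delta$,
$$\mathbf E|Z_r-Z_\delta|=\mathbf EZ_r-\mathbf EZ_\delta=O(\epsilon),\qquad\epsilon=1/r-1/\delta.$$

Outside a countable set of levels, $Z_r$ is determined by $Y_r$ and $\mathcal X$. Approximate $Z_r$ and $Z_\delta$ within $\epsilon$ in $L^1$ by $[0,1]$-valued functions $F(Y_r,\omega_\Lambda)$ and $F'(Y_\delta,\omega_\Lambda)$, uniformly Lipschitz in $\omega_\Lambda$. Let $g=\mathbf E[F\mid Y_\delta,\omega_\Lambda]$. Then $\|g-Z_\delta\|_1=O(\epsilon)$, and Hölder's inequality gives
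$$\mathbf E|\nabla_yg|\le C\epsilon^{-1/2}\big(\mathbf E|F-F'|\big)^{2/3}=O(\epsilon^{1/6}).$$
Given $\omega_\Lambda$, the vector $Y_\delta$ is a Lipschitz image of a Gaussian vector. The $L^1$ Poincaré inequality puts $g$ within $O(\epsilon^{1/6})$ of a function of $\omega_\Lambda$. Letting $\epsilon\to0$ shows that $V$ is $\mathcal X$-measurable.

Next fix a site $l$, and enlarge $\mathbf t$ to contain $t_l$. Let $\mathcal F=\mathcal Y\vee\sigma(\omega_i:i\ne l)$, and let $T$ be $\mathbf t$ with $t_l$ replaced by $X_l$. By Bayes' rule, the density of $\omega_l$ given $(\mathcal F,T)$ is proportional to
$$\pi(\omega)\exp\big(\langle X_l,\chi_l(\omega)\rangle/\sigma_l^2\big),$$
where $\pi>0$ depends only on the side information of site $l$. This fixed continuous kernel persists in the limit.

So, given $\mathcal F$, the laws of $T$ for different values of $\omega_l$ are exponential tilts of one another. They are Gaussian, so they share one covariance. Thus $V$ depends on no single $\omega_l$, and Kolmogorov's zero–one law makes it constant. By left-continuity this holds for all $\delta$.

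A constant $V$ inherits the symmetries of the model. Phase rotation gives $V_{kk}=vI$ for a scalar $v$. For $l\ne k$, some time shift rotates site $l$ relative to site $k$ by an angle in $[\pi/2,3\pi/2]$. Hence $V_{kl}=0$.

**Step 8: removing $\mathcal X$.** Let $p=P\langle e,t_k\rangle$, $p^+=P^+\langle e',t_k\rangle$ and $\Sigma=\operatorname{Cov}(t_k)$. By (12) and Step 7, the only nonzero component of $Dp^+$ is $\partial_kp^+=(1-v)e'$. The matching component of $\eta_k$ vanishes, because $\chi_k=0$. So (13) gives
$$\{p,p^+\}=(1-v)\langle Je,e'\rangle,\qquad\{p^+,p\}=\langle Je',(I-\Sigma)e\rangle.$$
Antisymmetry forces $\Sigma=vI$. The two estimation errors therefore have the same variance, so $Pt_k=P^+t_k$.

Consequently $t_k-Pt_k$ is $\mathcal N(0,vI)$ and independent of $\mathcal Y$, for almost every $\delta$. Approaching a continuity point of $\gamma$ from above gives the same conclusion for $\mathcal Y_\delta$. The ultrafilter was arbitrary, so Lemma 2 follows. ∎

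*Consequence for other site laws.* Let $\ell(x)$ be the density of $Q_x$ with respect to its mixture over $x\sim\mathcal{CN}(0,1)$. By (8) and Pinsker's inequality, $x\mapsto\ell(x)$ is uniformly Lipschitz in $L^1$. Its mollifications are posterior expectations of continuous functions of compact support.

Lemma 2 therefore shows that $\ell(x)$ is $L^1$-close to the likelihood ratio of the channel $\sqrt{\gamma(\delta)}\,x+\mathcal{CN}(0,1)$, written as a function of the posterior mean. That mean has the corresponding Gaussian limit law. In particular, $\gamma\le\gamma_{\max}$.

Now let site $k$ have any type. Given its variables, its posterior mean and its information density converge in law to those for this scalar channel with the same side information. By (8), their conditional second moments grow at most polynomially in the site variables. So their expectations converge too.

### C. Derivation of the Effect of Changing One Subcarrier

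Changing the law of $X_k$ also changes the entropy $\Xi(x)=h(Q_x)$. We show that, for most $k$, only the first two moments of $X_k$ matter.

In this part $P$ denotes conditioning on $Y_\delta$, and $\Psi$ is minus the log-density of $Y_\delta$. For $a\in\{1,2\}$, let $\partial_a$ be the derivative in $t_{k,a}$, and let $\partial_a^*=t_{k,a}-\partial_a$.

**Lemma 3.** *Let $U_0$ be a smooth, compactly supported function of $(\omega_k,t_k)$, and let $U=\partial_b^*\partial_c^*U_0$. Then*
$$\frac1n\sum_k\int_{1/2}^2\big|\mathbf E[U(\partial_a\Psi-Pt_{k,a})]\big|\,d\delta\to0 .$$

*Proof.* We have $\nabla\Psi=\delta P(Y_\delta-\Phi)$, $\nabla_yPU=\delta\operatorname{Cov}(U,\Phi\mid Y_\delta)$, and $\mathbf E\,\partial_aPU=\mathbf E[U\,Pt_{k,a}]$. Together these give the exact identity
$$\mathbf E[U(\partial_a\Psi-Pt_{k,a})]=\delta\,\mathbf E\big[U\langle\partial_a\Phi-P\partial_a\Phi,\ \Phi-P\Phi\rangle\big]. \tag{14}$$
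Only the block $(f_j)$ contributes. So the right side is a bounded number of terms of the form $\delta\,\mathbf E[U\langle v_k\circ\alpha,\beta\rangle]$, where $\circ$ is the entrywise product. The deterministic matrix $(v_{kj})$ has bounded norm and entries $O(n^{-1/2})$. Each of the vectors $\alpha,\beta$ has the form $\varphi-P\varphi$, where $\varphi_j$ is a regular function of window $j$.

Write $\|F\|_*^2=n^{-1}\sum_k\int\mathbf E|F_k|^2d\delta$. Define
$$\alpha^\epsilon=\varphi-g(Y_{\delta-\epsilon}),\qquad g=\mathbf E\big[\mathbf E[\varphi\mid Y_{\delta-2\epsilon}]\,\big|\,Y_{\delta-\epsilon}\big],$$
and define $\beta^\epsilon$ likewise. The quantity $\mathbf E|P\varphi|^2$ is monotone in $\delta$ and at most $Cn$. With (9), this gives
$$\int\mathbf E|\alpha^\epsilon-\alpha|^2d\delta\le C\epsilon n,\qquad\|\partial_b\alpha^\epsilon\|_*\le C,$$
with $C$ independent of $\epsilon$. The same bounds hold for $\beta^\epsilon$.

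Replace $\alpha,\beta$ by $\alpha^\epsilon,\beta^\epsilon$, at average cost $O(\sqrt\epsilon)$. One integration by parts produces $\mathbf E[\partial_c^*U_0\langle v_k\circ\alpha^\epsilon,\partial_b\beta^\epsilon\rangle]$ and a symmetric term.

In this term replace $\alpha^\epsilon$ by $\alpha^{\epsilon'}$ with $\epsilon'<\epsilon$, again at cost $O(\sqrt\epsilon)$. Integrate by parts once more. The part in which $\alpha^{\epsilon'}$ is differentiated is $O(n^{-1/2})$. What remains is
$$\mathbf E[U_0\langle v_k\circ\alpha^{\epsilon'},\partial_b\partial_c\beta^\epsilon\rangle]. \tag{15}$$

For the function $g$ belonging to $\beta$, we have
$$\partial_b\partial_c\beta^\epsilon=-\nabla^2g[\partial_b\Phi,\partial_c\Phi]-\nabla g\,\partial_b\partial_c\Phi+O(n^{-1/2}).$$
The squared Hilbert–Schmidt norms of $\nabla g$ and $\nabla^2g$ are at most $C_\epsilon n$. As $k$ varies, the vectors $\partial_b\Phi$ are the columns of a bounded matrix. So this expression has $*$-norm at most $C_\epsilon$.

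Replace the three derivatives of $\Phi$, one at a time, by fresh estimates taken in $(\delta-\epsilon,\delta)$. The error variance per entry is $O(1/n)$ for a first derivative and $O(1/n^2)$ for the second derivative. By the same bounds, the total error has $*$-norm $O_\epsilon(n^{-1/2})$. The resulting vector is observable at level $\delta$.

Finally replace $\alpha^{\epsilon'}$ by $\alpha=\varphi-P\varphi$. The average absolute value of (15) is then at most
$$C_\epsilon\big(\sqrt{\epsilon'}+n^{-1/2}\|\mathbf c\|_*\big)+o(1),\qquad \mathbf c=\operatorname{Cov}(U_0,\varphi\mid Y_\delta).$$

It remains to bound $\mathbf c$. The bounded variable $T=\langle\mathbf c,\varphi\rangle/n$ satisfies $\mathbf E[(U_0-PU_0)T]=\mathbf E|\mathbf c|^2/n$. For any $r>0$, fresh estimates determine $T$ up to $o(1)$ at level $\delta+r$. Hence
$$\mathbf E|\mathbf c|^2/n\le C\,\|\mathbf E[U_0\mid Y_{\delta+r}]-PU_0\|_2+o(1).$$
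The right side has integral $O(\sqrt r)+o(1)$. Since $r$ is arbitrary, $n^{-1/2}\|\mathbf c\|_*\to0$. Let $n\to\infty$, then $\epsilon'\to0$, and then $\epsilon\to0$. ∎

Call a sequence $k_n$ *typical* if it has two properties:

- its summand in Lemma 3 tends to zero for a countable dense family of $U_0$;
- the integral $\int\mathbf E|\nabla_{(\omega_k,t_k)}\Psi|^2d\delta$ stays bounded.

The last integrals sum to $O(n)$ over $k$. So, by a diagonal argument, discarding $\varepsilon n/2$ indices for each $n$ leaves only typical sequences.

**Lemma 4.** *Let $k_n$ be typical, and let a bar denote the average over a convergent window of fixed length in $[\frac12,2]$. Changing the type of site $k$ changes $\bar{\mathcal J}$ by*
$$\overline{\iota_{\rm new}(\gamma(\delta),\delta)-\iota_{\rm old}(\gamma(\delta),\delta)}+o(1).$$

*Proof.* By the chain rule, and up to terms that do not depend on the type of site $k$, $\mathcal J$ is the sum of $\mathbf E\,\Xi(X_k)$ and the information about $X_k$ given its side information. The latter converges to $\iota(\gamma(\delta),\delta)$ by Part B. It remains to show that $\mathbf E\,\bar\Xi(X_k)$ changes by $o(1)$.

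Under the old type,
$$\mathbf E[\Psi\mid\omega_k,t_k]=\Xi(X_k)+\mathcal D(\omega_k,t_k)+\text{const},$$
where $\mathcal D$ is the conditional mean of the information density. By typicality, the Poincaré inequality and (8), the centered $\bar\Xi$ is bounded in $L^2$. Let $\Xi_\infty$ be a weak limit point.

In the limiting scalar Gaussian channel the right side of (14) is zero, because $\partial_a\Phi$ is deterministic there. By Part B, therefore,
$$\mathbf E[(\partial_a^*U)\mathcal D]-\mathbf E[U\,Pt_{k,a}]\to0.$$
Typicality now gives $\mathbf E[(\partial_a^*\partial_b^*\partial_c^*U_0)\,\Xi_\infty(X_k)]=0$ for all $U_0$. So $\Xi_\infty$ is a polynomial of degree at most two.

The two types have the same moments up to order two, and their density ratio is square integrable. Hence the change in $\mathbf E\,\bar\Xi(X_k)$ tends to zero. ∎

### D. Derivation of Eqn. (4)

Lemma 4 holds along a subsequence of any sequence of configurations. So the one-step assertions below hold, for large $n$, in all configurations.

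We use windows $[a,a+\lambda]$, with average $\bar{\mathcal J}(a)$. By [16], $\mathcal J$ is $Cn$-Lipschitz. Changing the types of $\varepsilon n$ sites changes $\mathcal J(1)$ by at most $C_0\sqrt\varepsilon\,n$, where $C_0$ depends only on $f$ and $S$. This follows from Lemma 1, by comparing with the system in which those sites are silent.

*Upper bound.* Fix $u\in[0,1]^n$, $a=1$ and a small $\lambda$. Start from the pilot types $u_k$. While more than $\varepsilon n$ pilot sites remain, convert a typical one to the constellation type.

By Lemma 4, (a) and (2), each step increases $\bar{\mathcal J}$ by at most $d(u_k)+3\varepsilon$. With (b),
$$I_n\le G_n(u)+\sum_kd(u_k)+O(\sqrt\varepsilon\,n).$$

*Lower bound.* For each configuration define
$$\mathcal M=\min_{3/4\le a\le5/4}\{\bar{\mathcal J}(a)+\Gamma n(a-1)^2\}.$$
For large $\Gamma$ and small $\lambda$, the minimizer is interior and $|\mathcal M-\mathcal J(1)|\le\varepsilon n$. At the minimizer,
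$$\mathcal J'(a)-\mathcal J'(a+\lambda)\le2\Gamma\lambda n.$$
The derivative $\mathcal J'$ equals $\frac12\mathrm{mmse}(\Phi\mid Y_\delta)$ minus a $Cn$-Lipschitz side-information term. Every component of this MMSE decreases in $\delta$, and $\Phi$ contains $\kappa X$. Therefore
$$\sum_k\big[\mathrm{mmse}(X_k\mid Y_a)-\mathrm{mmse}(X_k\mid Y_{a+\lambda})\big]\le C'\lambda n,$$
with $C'$ independent of $\lambda$.

If more than $\varepsilon n$ constellation sites remain, a typical one has summand at most $4C'\lambda/\varepsilon$. Its MMSE converges to a scalar MMSE $m(\gamma(\delta),\delta)$. This function decreases in both arguments, and $-\partial_\gamma m\ge m^2$ is bounded away from zero for $\gamma\le\gamma_{\max}$. So, for $\lambda$ small enough, $\gamma$ varies by at most $\varepsilon$ inside the window.

Choose $u_k$ to attain (3) at one of these values of $\gamma$, and convert the site to the pilot type $u_k$. The function $I_A(\gamma)-\log(1+u\gamma)$ is 1-Lipschitz in $\gamma$. Evaluating the new configuration at the old minimizer, Lemma 4 and (a) give
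$$\mathcal M_{\rm old}\ge\mathcal M_{\rm new}+d(u_k)-4\varepsilon .$$
Start with only constellation sites and iterate. Give the last $\varepsilon n$ sites the type $u=1$. With (b), the resulting vector $u$ satisfies
$$I_n\ge G_n(u)+\sum_kd(u_k)-O(\sqrt\varepsilon\,n).$$
The constants in both $O(\sqrt\varepsilon\,n)$ terms depend only on $f$ and $S$. Letting $\varepsilon\to0$ proves (4).

### E. Derivation of Eqn. (5)

By Lemma 1, $G_n/n$ is uniformly continuous in $u$ and $S$ for the mean-square distance. So we may take $S$ to be a trigonometric polynomial and $u$ to be bounded below. We use $\tau$ and $\mathcal I_n$ as in (7), which holds for every channel (1).

Cut time into blocks of length $B$, and set $f=0$ near the cuts, at cost $O(nB^{-1/2})$. The channel then acts independently on blocks of the white inverse Fourier transform of $X$. The pilots observe this vector with a circulant precision matrix of symbol $\tau$.

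Suppose $\tau\ge0$ is a trigonometric polynomial. The circulant is dominated by a block-diagonal matrix, whose blocks are the Toeplitz matrix of $\tau$ plus a constant on boundedly many end coordinates. The difference has bounded norm and rank $O(n/B)$. So $\mathcal I_n(\tau)/n$ is within $O(B^{-1/2})+o(1)$ of the per-sample information $\mathcal I^B(\tau)$ of one block. This proves that $\mathcal G$ exists, and (4) gives "$\le$" in (5).

For "$\ge$", take minimizers in (4), and pass to a subsequence on which the empirical law of $(k/n,\tau_k)$ converges. Smooth its conditional quantile function in the quantile variable $y$, and by a Fejér kernel in frequency. After an arbitrarily small mean-square change, we then have $\tau_k=\tau^{y_k}(k/n)$. Here $(\tau^y)_{0\le y\le1}$ is a smooth nondecreasing family of trigonometric polynomials of bounded degree, and the points $(k/n,y_k)$ equidistribute in the unit square.

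Integrate (7) along the path $\tau^{\min(y,y_k)}(k/n)$. At parameter $y$, the value $\mathrm{mmse}_k$ is at least its value in the block-diagonal model for $\tau^y$. That value is $m_y(k/n)+o(1)$, where $m_y$ is a trigonometric polynomial with $\int m_y\,\partial_y\tau^y\,d\nu=\partial_y\mathcal I^B(\tau^y)$. Up to $O(B^{-1/2})$, equidistribution therefore gives
$$\liminf\frac{\mathcal I_n(\tau)}n\ge\mathcal I^B(\tau^0)+\int_0^1(1-y)\,\partial_y\mathcal I^B(\tau^y)\,dy=\int_0^1\mathcal I^B(\tau^y)\,dy .$$
The averages of $\log(1+\tau_k)$ and $d(u_k)$ converge to the corresponding double integrals. Letting $B\to\infty$, the lower limit of $I_n/n$ is at least an average of values of the functional in (5). It is therefore at least the infimum, which completes the proof of Proposition 1. ∎
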